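\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\title[Bracket quadratic differences]{Bracket quadratic differences without nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ and $\beta^2$ be irrational and non-Liouville. Younis showed, using quantitative equidistribution on nilmanifolds, that a subset of $\{1,\dots,N\}$ with no non-zero difference of the form $n\lfloor\beta n\rfloor$ has size $O(N^{1-c})$. We give a short elementary proof with an explicit exponent: for $\beta=\sqrt[3]{2}$, any $c<1/28$ is admissible. The pairs $(n,\lfloor\beta n\rfloor)$ are the lattice points of a strip, and after a change of basis a single Weyl differencing suffices. A separate argument, using only classical estimates for ordinary polynomials, recovers Younis's extension to bracket polynomials of higher degree.
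\end{abstract}

\maketitle

\section{Introduction}

Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar} proved that a set $A\subseteq\{1,\dots,N\}$ with no non-zero square difference has size $o(N)$. A long line of quantitative work led to the bound $|A|\ll Ne^{-c\sqrt{\log N}}$ of Green and Sawhney \cite{GS}, since sharpened by Fan and Lott \cite{FL}, and a recent preprint of OpenAI \cite{OAI} claims that $|A|\ll N^{1-c}$. For some other sets of forbidden differences, a power saving follows from a one-sided bound for an exponential sum, known as a quantitative van der Corput property. This is so for shifted primes \cite{Gre} and for cubes \cite{FLMMR}, though not for squares \cite{FL}.

Younis \cite{You} showed that it is also so for the bracket quadratic $n\lfloor\beta n\rfloor$, where only the qualitative result of Bergelson and H{\aa}land \cite{BH} had been known. Our aim is to give a simple proof of his theorem.

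\begin{theorem}\label{main}
Let $\beta$ be a real number such that both $\beta$ and $\beta^2$ are irrational and non-Liouville. There is $c=c(\beta)>0$ with the following property. If no two distinct elements of $A\subseteq\{1,\dots,N\}$ differ by $n\lfloor\beta n\rfloor$ for any $n\in\N$, then
\[|A|\ll N^{1-c}.\]
\end{theorem}

Writing $\|x\|$ for the distance from $x$ to $\Z$, the hypothesis says that for some $\mu\ge2$ we have
\begin{equation}\label{dio}
\|k\beta\|\gg|k|^{1-\mu}\quad\text{and}\quad\|k\beta^2\|\gg|k|^{1-\mu}\qquad(k\in\Z\setminus\{0\}).
\end{equation}
Our proof permits any $c<1/(14\mu)$. The exponent in \cite{You} has the same shape, with an unspecified constant in place of $1/14$. If $\beta$ is also algebraic, then Roth's theorem allows any $\mu>2$, and hence any $c<1/28$.

The proof in \cite{You} builds on Neale's work on Waring's problem \cite{Nea}, as do the related estimates of Daskalakis \cite{Das}. It applies the equidistribution theorem of Green and Tao \cite{GT} to the Heisenberg nilmanifold and then to two subnilmanifolds, with a factorisation at each descent and a smoothing at each stage. We replace all of this with a reduced basis of a planar lattice, one Weyl differencing, and a count of lattice points in a convex set.

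Younis also treated a family of bracket polynomials of higher degree. We recover that result in the last section, which is not needed for Theorem \ref{main}. Rational numbers count as non-Liouville here.

\begin{theorem}\label{poly}
Let $\ell\in\Z$. Let $Q\in\Q[n]$ and $R\in\R[n]\setminus\Q[n]$ be non-constant polynomials vanishing at $0$, with $Q(\Z)\subseteq\Z$ and with every coefficient of $R$ and of $R^2$ non-Liouville. If $R^2\in\Q[n]$, assume also that $R$ is not a constant multiple of $Q$. There is $c=c(Q,R)>0$ such that, if no two distinct elements of $A\subseteq\{1,\dots,N\}$ differ by $Q(n)\lfloor R(n)+\ell\rfloor$ for any $n\in\N$, then
\[|A|\ll N^{1-c}.\]
\end{theorem}

\subsection{The van der Corput property}

We use the same standard reduction as \cite{You} (see also \cite[Ch.~2]{Mon}). Let $f:\N\to\Z$ have finitely many zeros and satisfy $f(n)\ll n^d$. Put $X=\lfloor N^{1/d}\rfloor$ and
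\[S(\theta)=\sum_{1\le n\le X}e(\theta f(n)).\]
Suppose that $\Re S(\theta)\ge-Y$ for all real $\theta$, where $Y\ge1$, and that no two distinct elements of $A$ differ by a value of $f$. By orthogonality,
\[\int_{-1/2}^{1/2}\Big|\sum_{a\in A}e(\theta a)\Big|^2\big(Y+\Re S(\theta)\big)\,\mathrm{d}\theta=(Y+O(1))|A|.\]
The integrand is non-negative, and it is $\gg|A|^2X$ when $|\theta|$ is at most a small constant multiple of $1/N$. Hence
\begin{equation}\label{vdc}
|A|\ll NY/X.
\end{equation}
Theorem \ref{main} therefore follows from the next lemma, in the form $|A|\ll N^{1-1/(14\mu)}\log 2N$.

\begin{lemma}\label{onesided}
Assume \eqref{dio}, and let $X$ be an integer which is large in terms of $\beta$ and $\mu$. Then every real $\theta$ satisfies
\[\Re\sum_{1\le n\le X}e(\theta n\lfloor\beta n\rfloor)\ge-X^{1-1/(7\mu)}\log X.\]
\end{lemma}

\subsection{Major and minor arcs}

The sum in Lemma \ref{onesided} is the sum of $e(\theta nm)$ over the lattice points $(n,m)$ of a thin strip. In a suitable basis of $\Z^2$, the strip lies in a box of comparable area with both sides long. If the sum is large, Weyl differencing shows that a small multiple of the bilinear form attached to $\theta nm$ is close to an integral form on this box. We evaluate the difference of the two forms at the real vectors $(X,\beta X)$ and $(0,1)$. The three resulting inequalities show that either $\theta$ is very close to a rational with small denominator, or $\beta^2$ has a rational approximation which \eqref{dio} forbids. Near such a rational, the main term of the sum has non-negative real part.

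This positivity, and its use for difference sets, are due to Younis \cite{You}. The principle that a bracket quadratic is locally an ordinary quadratic, to which Weyl's method applies, is familiar from quadratic Fourier analysis; see Green and Tao \cite{GTmob} and \cite[Prop.~4.11]{GTr4}. Pandey \cite{Pan} has recently used direct differencing in place of nilmanifolds for a different bracket expression. Our contribution to Theorem \ref{main} is to work on the whole strip at once and to read off the major arcs from the three evaluations above.

\subsection*{Notation}
We put $e(x)=e^{2\pi ix}$ and $[X]=\{1,\dots,X\}$, and $\E$ denotes an average. The symbols $\ll$, $\asymp$ and $O$ have their usual meanings. Implied constants may depend on $\beta$ and $\mu$, or on $Q,R,\ell$ and $\mu$, but never on $\theta$ or $X$. We assume throughout that $X$ is large in terms of the same data.

\subsection{Organisation}
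Section \ref{background} lists the textbook facts we need. In Section \ref{strip} we show that the exponential sum is small away from the major arcs, and in Section \ref{positive} we treat the major arcs and finish the proof of Theorem \ref{main}. Section \ref{bracket} proves Theorem \ref{poly}.

\section{Background theory}\label{background}

Besides Dirichlet's approximation theorem, we use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{reduce} (Lagrange--Gauss reduction.) A lattice in $\R^2$ of covolume $\Delta$ has a basis $b_1,b_2$ with $\Delta\le|b_1||b_2|\le2\Delta$.
\item\label{count} A convex set $K\subseteq\R^2$ of diameter at most $L$ contains $\operatorname{area}(K)/k^2+O(L/k+1)$ points of each translate of $k\Z^2$.
\item\label{minsum} If $|\alpha-a/k|\le k^{-2}$ with $(a,k)=1$, then for $H,L\ge1$ and any real $\gamma$,
\[\sum_{|h|\le H}\min\big(L,\|\alpha h+\gamma\|^{-1}\big)\ll(H/k+1)(L+k\log2k).\]
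\end{enumerate}
For \ref{count}, only $O(L/k+1)$ cells of the grid meet the boundary of $K$. For \ref{minsum}, as $h$ runs over $k$ consecutive integers, each arc of length $1/k$ contains $O(1)$ of the points $\alpha h+\gamma$ modulo $1$ (see \cite[Ch.~3]{Dav}).

We also need the classical positivity of Fresnel integrals.

\begin{lemma}[Fresnel integrals]\label{fresnel}
If $d\ge2$ and $\lambda\in\R$, then $\Re\int_0^Xe(\lambda u^d)\,\mathrm{d}u\ge0$.
\end{lemma}

\begin{proof}
We may assume $\lambda\ne0$. Put $\gamma=1/d\le1/2$. Substituting $v=2\pi|\lambda|u^d$, we must show that $I(T)=\int_0^Tv^{\gamma-1}\cos v\,\mathrm{d}v\ge0$ for $T>0$. The local minima of $I$ are at $3\pi/2+2\pi j$ for $j\ge0$, and their values increase with $j$ because $v^{\gamma-1}$ decreases. Finally,
\[I(3\pi/2)\ge\int_0^{\pi/2}v^{\gamma-1}\Big(1-\frac{2v}{\pi}\Big)\mathrm{d}v-2\Big(\frac\pi2\Big)^{\gamma-1}=\Big(\frac\pi2\Big)^{\gamma}\Big(\frac1{\gamma(\gamma+1)}-\frac4\pi\Big)>0.\qedhere\]
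\end{proof}

\section{Cancellation in the strip}\label{strip}

For $0\le u\le X$, let
\[\Omega(u)=\{(n,m)\in\R^2:0<n\le u,\ 0\le\beta n-m<1\}.\]
This set is convex, it has area $u$, and its integer points are the pairs $(n,\lfloor\beta n\rfloor)$ with $1\le n\le u$. With $\Omega=\Omega(X)$, the sum in Lemma \ref{onesided} is
\[S(\theta)=\sum_{(n,m)\in\Omega\cap\Z^2}e(\theta nm).\]

\begin{lemma}[The strip fits in a box]\label{box}
There are a change of variables $(n,m)\mapsto(x_1,x_2)$ in $\mathrm{GL}_2(\Z)$ and numbers $L_1,L_2$ with
\[L_1L_2\asymp X,\qquad X^{1/\mu}\ll L_1,L_2\ll X^{1-1/\mu},\]
such that $|x_1|\le L_1$ and $|x_2|\le L_2$ for all real $(n,m)$ with $|n|\le X$ and $|\beta n-m|\le1$.
\end{lemma}

\begin{proof}
The lattice $\{(q,X(\beta q-p)):p,q\in\Z\}$ has covolume $X$. Its non-zero vectors have length $\gg X^{1/\mu}$. This is clear if $q=0$, and otherwise \eqref{dio} shows that the length is $\gg\max(|q|,X|q|^{1-\mu})\ge X^{1/\mu}$. Take a basis $b_i=(q_i,X(\beta q_i-p_i))$ as in \ref{reduce}. Then $L_i=2|b_i|$ has the stated size. Since $p_1q_2-p_2q_1=\pm1$, the variables
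\[x_i=p_in-q_im=q_i(\beta n-m)-(\beta q_i-p_i)n\]
have the required properties.
\end{proof}

Until Section \ref{bracket}, put $D=X^{2/(7\mu)}$.

\begin{lemma}[Lack of cancellation implies being in major arcs]\label{minor}
Suppose that $|S(\theta)|\ge XD^{-1/2}\log X$. Then there are integers $a,k$ with
\begin{equation}\label{arcs}
\theta=\frac ak+t,\qquad1\le k\le D^3,\qquad t\ll\frac{D^3}{kX^2}.
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates of Lemma \ref{box}, the phase $\theta nm$ is a quadratic form $F(x)$. We have $F(x+h)-F(x)=F(h)+B(x,h)$, where
\[B(x,x')=\sum_{i,j}B_{ij}x_ix'_j=\theta(nm'+n'm),\qquad B_{12}=B_{21}.\]
Hence, summing over integer points,
\[|S(\theta)|^2\le\sum_{|h_1|\le2L_1}\ \sum_{|h_2|\le2L_2}\ \Big|\sum_{x\in\Omega\cap(\Omega-h)}e(B(x,h))\Big|.\]
Fix $1\le i\le j\le2$. Dirichlet's theorem gives a reduced fraction $a_{ij}/k_{ij}$ with
\[1\le k_{ij}\le L_iL_j/D,\qquad|k_{ij}B_{ij}-a_{ij}|\le D/(L_iL_j).\]
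By convexity, once $h$ and the other coordinate of $x$ are fixed, $x_i$ runs over an interval. The sum over $x_i$ is therefore $\ll\min(L_i,\|B_{i1}h_1+B_{i2}h_2\|^{-1})$. We sum this over $h_j$ using \ref{minsum}. The remaining coordinates of $x$ and $h$ take $O(X/L_i)$ and $O(X/L_j)$ values respectively, so
\[|S(\theta)|^2\ll X^2\Big(\frac1{k_{ij}}+\frac1{L_i}+\frac1{L_j}+\frac{k_{ij}}{L_iL_j}\Big)\log X\ll X^2\Big(\frac1{k_{ij}}+\frac1D\Big)\log X.\]
As $X$ is large, the hypothesis forces $k_{ij}\le D$.

Put $k=k_{11}k_{12}k_{22}\le D^3$. Then $\|kB_{ij}\|\le D^3/(L_iL_j)$ for all $i,j$. Subtracting an integral symmetric bilinear form from $kB$, we obtain a form $E$ with $|E(x,x')|\le4D^3$ for all real $x,x'$ in the box $[-L_1,L_1]\times[-L_2,L_2]$. The subtracted form is also integral in the original variables, so
\[E=\tau(nm'+n'm)-rnn'-smm',\qquad\tau=k\theta-a,\]
for some integers $a,r,s$. By Lemma \ref{box}, the points given in the original variables by $v=(X,\beta X)$ and $w=(0,1)$ lie in the box. Evaluating $E(w,w)$, $E(v,w)$ and $E(v,v)$ gives
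\begin{equation}\label{three}
s\ll D^3,\qquad\tau-s\beta\ll\frac{D^3}{X},\qquad2\beta\tau-r-s\beta^2\ll\frac{D^3}{X^2}.
\end{equation}
Eliminating $\tau$ from the last two bounds, we find that
\[s\beta^2-r\ll D^3/X.\]
If $s\ne0$, then \eqref{dio} gives $D^{3(1-\mu)}\ll D^3/X$. This says that $X\ll D^{3\mu}=X^{6/7}$, which is false. So $s=0$, and then $r=0$ because $r$ is an integer of size $O(D^3/X)$. The last bound in \eqref{three} now reads $\tau\ll D^3/X^2$, and we take $t=\tau/k$.
\end{proof}

This is our only use of the hypothesis on $\beta^2$. For $\beta=\sqrt2$, the solutions of \eqref{three} with $r=2s$ survive, and they correspond to the additional major arcs near $(a+s\sqrt2)/k$ found by Neale \cite{Nea}.

\section{Positivity at major arcs}\label{positive}

We now prove Lemma \ref{onesided}. Since $XD^{-1/2}=X^{1-1/(7\mu)}$, Lemma \ref{minor} lets us assume that $\theta$ has the form \eqref{arcs}.

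The function $e(anm/k)$ is constant on cosets of $k\Z^2$. Averaging over $m$ first, we see that its mean value is
\[\sigma=\frac1k\,\#\{n\bmod k:k\mid an\}\ge0.\]
The change of variables in Lemma \ref{box} preserves both area and $k\Z^2$, and it takes $\Omega(u)$ to a convex set of diameter $O(X^{1-1/\mu})$. Note that $k\le D^3\le X^{1-1/\mu}$. Applying \ref{count} to each of the $k^2$ cosets, we obtain
\[\sum_{1\le n\le u}e\Big(\frac{an\lfloor\beta n\rfloor}{k}\Big)=\sigma u+O(kX^{1-1/\mu})\qquad(0\le u\le X).\]
Moreover $e(tn\lfloor\beta n\rfloor)=e(t\beta n^2)+O(|t|X)$ for $n\le X$. Partial summation therefore gives
\[S(\theta)=\sigma\int_0^Xe(t\beta u^2)\,\mathrm{d}u+O\big(kX^{1-1/\mu}(1+|t|X^2)\big).\]
The main term has non-negative real part by Lemma \ref{fresnel}. By \eqref{arcs}, the error is $O(D^3X^{1-1/\mu})=O(X^{1-1/(7\mu)})$. This proves Lemma \ref{onesided}, and with it Theorem \ref{main}. \qed

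\section{Bracket polynomials}\label{bracket}

When $R$ is not linear, the points $(n,\lfloor R(n)\rfloor)$ no longer fill a convex set. We pass instead to short progressions on which $R$ is nearly linear modulo $1$. This leads to the relation \eqref{relation} below, which in \cite[\S7]{You} comes from the Green--Tao theorem.

Let $Q(n)=\sum Q_in^i$ and $R(n)=\sum\rho_in^i$ be as in Theorem \ref{poly}, with degrees $U$ and $V$. Put
\[d=U+V,\qquad f(n)=Q(n)\lfloor R(n)+\ell\rfloor,\qquad\phi(n)=e(\theta f(n)),\qquad S(\theta)=\sum_{n\in[X]}\phi(n).\]
Let $W\ge1$ be the largest index with $\rho_W$ irrational. Fix $g\in\N$ with $gQ\in\Z[n]$ and $g\rho_i\in\Z$ for all $i>W$. Choose $\mu\ge2$ so that $\|k\xi\|\gg|k|^{1-\mu}$ for every non-zero integer $k$ and every irrational coefficient $\xi$ of $R$ or $R^2$.

Let $\delta=X^{-\kappa/\mu}$, where $\kappa>0$ is sufficiently small in terms of $d$. We write $Y\lesssim Z$ if $Y\ll\delta^{-C}Z$ for some $C$ depending only on $d$. For $\xi$ as above and $k\in\Z$,
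\begin{equation}\label{dio2}
k\lesssim1\quad\text{and}\quad\|k\xi\|\lesssim1/X\qquad\text{imply}\qquad k=0,
\end{equation}
since otherwise $X\ll\delta^{-O_d(\mu)}=X^{O_d(\kappa)}$.

\subsection{Background theory, II}

We use three classical results, none of which involves nilmanifolds. Let $0<\eta<1/2$, let $C$ be large in terms of $d$, let $H\ge\eta^{-C}$ be an integer, and let $P(n)=\sum\alpha_in^i$ be a real polynomial of degree at most $2d$.
\begin{enumerate}[label=(F\arabic*),start=4]
\item\label{weyl} (Weyl.) If $|\sum_{n\in I}e(P(n))|\ge\eta H$ for some arithmetic progression $I\subseteq[H]$, then there is an integer $1\le q\le\eta^{-C}$ with $\|q\alpha_i\|\le\eta^{-C}H^{-i}$ for all $i\ge1$.
\item\label{vino} (Vinogradov's lemma for polynomials.) If $\|P(n)\|\le\varepsilon\le\eta/4$ for at least $\eta H$ values $n\in[H]$, then there is an integer $1\le q\le\eta^{-C}$ with $\|q\alpha_i\|\le\varepsilon\eta^{-C}H^{-i}$ for all $i\ge1$.
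\item\label{etk} (Erd\H{o}s--Tur\'an--Koksma.) If a finite sequence $(y_n)$ in $(\R/\Z)^r$, with $r\le2$, has discrepancy at least $\eta$ with respect to boxes, then $|\E_ne(j\cdot y_n)|\ge\eta^C$ for some $j\in\Z^r$ with $0<|j|\le\eta^{-C}$.
\end{enumerate}
For the first two, see \cite[Prop.~4.3 and Lem.~4.5]{GT}. The forms above follow on parametrising $I$ linearly and clearing denominators. For the third, see \cite[Thm.~1.21]{DT}.

\begin{lemma}[Weyl's inequality in two variables]\label{weyl2}
There is $C'=C'(d)$ with the following property. Let $P(n,h)=\sum\alpha_{ij}n^ih^j$ be a real polynomial of degree at most $d$, let $H_1,H_2\ge\eta^{-C'}$ be integers, and let $I\subseteq[H_2]$ be an interval. If
\[\sum_{n\in[H_1]}\Big|\sum_{h\in I}e(P(n,h))\Big|\ge\eta H_1H_2,\]
then some integer $1\le q\le\eta^{-C'}$ satisfies $\|q\alpha_{ij}\|\le\eta^{-C'}H_1^{-i}H_2^{-j}$ for all $i\ge0$ and $j\ge1$.
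\end{lemma}

\begin{proof}
The inner sum has size at least $\eta H_2/2$ for at least $\eta H_1/2$ values of $n$. By \ref{weyl} and the pigeonhole principle, there are $q_0\le\eta^{-O_d(1)}$ and at least $\eta^{O_d(1)}H_1$ values of $n$ for which
\[\Big\|q_0\sum_i\alpha_{ij}n^i\Big\|\le\eta^{-O_d(1)}H_2^{-j}\qquad(1\le j\le d).\]
Apply \ref{vino} for each $j$, and let $q$ be $q_0$ times the product of the resulting integers. This proves the claim for $i\ge1$. The case $i=0$ then follows from the last display, taken at any one of these $n$.
\end{proof}

\subsection{Cancellation on short progressions}

Write $R_j=R^{(j)}/j!$ and define
\[z(n,h)=\big(\theta Q'(n)h,\ R_1(n)h,\ R_2(n)h^2,\ \dots,\ R_W(n)h^W\big)\in(\R/\Z)^{W+1}.\]
Let $L=\lceil\delta^{-C_0}\rceil$, with $C_0$ large in terms of $d$, and put
\[z_0=(L^{-1/2},L^{-1},0,\dots,0),\qquad\varepsilon=L^{-2W-2},\qquad J=\{i+Lj:i,j\in[L]\}.\]

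\begin{lemma}[Being close to $z_0$ implies cancellation]\label{local}
Let $n\in\Z$ and $h\in g\Z$. If $z(n,h)$ is within $\varepsilon$ of $z_0$ in every coordinate, then $|\E_{x\in J}\phi(n+hx)|\le\delta/2$.
\end{lemma}

\begin{proof}
For $j>W$, the number $R_j(n)h^j$ is an integer. Taylor's formula thus gives a polynomial $M\in\Z[x]$ of degree at most $V$ such that
\[R(n+hx)+\ell=M(x)+\{R(n)\}+x/L+O(1/L)\qquad(x\in J).\]
Write $x=i+Lj$. Apart from $O(1)$ values of $i$, the floor of this quantity equals $M(x)+j+\lfloor\{R(n)\}+i/L\rfloor$. The last term is constant on each of two intervals of $i$ which partition $[L]$. On either interval, apart from the exceptional $i$, we therefore have $\phi(n+hx)=e(F(i,j))$ with
\[F(i,j)=j\,\theta Q(n+h(i+Lj))+G(i+Lj),\]
where $G(x)=\sum G_rx^r$ is a real polynomial of degree at most $d$. The coefficients of $i^2$ and $ij$ in $F$ are $G_2$ and $\theta Q'(n)h+2LG_2$ respectively.

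Suppose the conclusion fails. Then Lemma \ref{weyl2} applies to $F$ on one of the intervals, with inner variable $i$ and $\eta=\delta/5$. Eliminating $G_2$, we find $1\le q\le\delta^{-C_1}$ with
\[\|q\theta Q'(n)h\|\le\delta^{-C_1}/L,\]
where $C_1=C_1(d)$ does not depend on $C_0$. Take $C_0>2C_1$. Then $qL^{-1/2}\le1/2$, so the left side is at least $q(L^{-1/2}-\varepsilon)\ge L^{-1/2}/2$. This is a contradiction.
\end{proof}

\begin{lemma}[Lack of cancellation implies a linear relation]\label{linear}
If $|S(\theta)|\ge\delta X$, then
\begin{equation}\label{relation}
k\theta Q(n)=sR(n)+a(n)+t(n),
\end{equation}
where $k\ge1$ and $s$ are integers with $k,s\lesssim1$, the polynomial $a(n)=\sum_{i\ge1}a_in^i$ has integer coefficients, and $t(n)=\sum_{i\ge1}t_in^i$ has $t_i\lesssim X^{-i}$. Both $a$ and $t$ have degree at most $\max(U,V)$.
\end{lemma}

\begin{proof}
Choose $\zeta$ with $|\zeta|=1$ and $\zeta S(\theta)\ge\delta X$, and put $b(n)=\Re(\zeta\phi(n))-\delta/2$. Then $\E_{n\in[X]}b(n)\ge\delta/2$. By rescaling a fixed bump function, take a smooth $w\ge0$ on $(\R/\Z)^{W+1}$ with integral $1$, supported within $\varepsilon$ of $z_0$, and satisfying
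\begin{equation}\label{bump}
\sum_{\mathbf k\in\Z^{W+1}}(1+|\mathbf k|)|\widehat w(\mathbf k)|\lesssim1.
\end{equation}
Lemma \ref{local} shows that $\E_{x\in J}\,w(z(n,h))b(n+hx)\le0$ for all $n\in\Z$ and $h\in g\Z$. Average over $n\in[X]$ and $h\in\{g,2g,\dots,Hg\}$, and fix an $x\in J$ for which this average is non-positive. Replacing $n$ by $n-hx$ changes the average by $\lesssim H/X$. We take $H=\lfloor\delta^{C_2}X\rfloor$, with $C_2=C_2(d)$ so large that the change is at most $\delta/4$. Then
\[\E_{n,h}\,b(n)\big(w(z(n-hx,h))-1\big)\le-\delta/4.\]
Expand $w-1$ in a Fourier series. By \eqref{bump}, there is a non-zero $\mathbf k=(k_0,\dots,k_W)$ with $|\mathbf k|\lesssim1$ such that
\[\E_{n\in[X]}\big|\E_{h\in[H]}e(P(n,h))\big|\gtrsim1,\qquad\text{where }P(n,h)=\mathbf k\cdot z(n-ghx,gh).\]
Lemma \ref{weyl2} gives $1\le q\lesssim1$ such that the coefficients of $P$ satisfy $\|q\alpha_{ij}\|\lesssim X^{-i-j}$ whenever $j\ge1$.

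Suppose $k_0=0$, and let $j$ be least with $k_j\ne0$. The coefficient of $h^j$ in $P$ is then $g^jk_jR_j(n)$, so $\alpha_{W-j,j}=g^jk_j\binom Wj\rho_W$. This contradicts \eqref{dio2}, and hence $k_0\ne0$. Since $\alpha_{i-1,1}=gi(k_0\theta Q_i+k_1\rho_i)$, the lemma follows with $(k,s)=\pm d!\,gq\,(k_0,-k_1)$.
\end{proof}

\subsection{Locating the major arcs}

The next step rests on the identity $2R\lfloor R\rfloor=R^2+\lfloor R\rfloor^2-\{R\}^2$, whose use in this subject is attributed to Ruzsa (see \cite[\S1]{You}). The analysis of coefficients which ends the proof follows \cite[\S7]{You}.

\begin{lemma}[Lack of cancellation implies being in major arcs, II]\label{minor2}
If $|S(\theta)|\ge\delta X$, then $\theta=p/q+\tau$ for integers $p,q$ with $1\le q\lesssim1$ and a real number $\tau\lesssim X^{-d}$.
\end{lemma}

\begin{proof}
Write $m=\lfloor R(n)\rfloor$ and $y=\{R(n)\}$. With the notation of \eqref{relation}, let $P$ be the polynomial $sR^2+2tR$. Then
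\[\theta f(n)=\frac{P(n)}{2k}+\frac{s(m^2-y^2)+2s\ell(m+y)+2a(n)(m+\ell)+2t(n)(\ell-y)}{2k}.\]
Modulo $1$, the second fraction depends only on $n\bmod k$, $t(n)$, $m\bmod2k$ and $y$. The last two are determined by $R(n)/(2k)$ modulo $1$, and we have $t\lesssim1$ and $t'\lesssim1/X$ on $[0,X]$. So we can partition $[X]$ into $\lesssim1$ progressions $I$ of common difference $k$, and $\R/\Z$ into $\lesssim1$ arcs $K$, such that this fraction varies by at most $\delta/100$ modulo $1$ on each set $\{n\in I:R(n)/(2k)\in K\}$. For one such set,
\[\Big|\sum_{n\in I}e\Big(\frac{P(n)}{2k}\Big)1_K\Big(\frac{R(n)}{2k}\Big)\Big|\gtrsim X.\]
By partial summation in the first coordinate, the left side is $\ll|I|$ times the discrepancy of the sequence $(P(n)/(2k),R(n)/(2k))_{n\in I}$ in $(\R/\Z)^2$. Thus $|I|\gtrsim X$ and this discrepancy is $\gtrsim1$. By \ref{etk} and \ref{weyl}, there are integers $j_0,j_1\lesssim1$, not both zero, such that the coefficients $\gamma_i$ of $j_0P+j_1R$ satisfy
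\begin{equation}\label{coeffs}
\|\gamma_i\|\lesssim X^{-i}\qquad(i\ge1).
\end{equation}
Here $j_0\ne0$, as otherwise the case $i=W$ contradicts \eqref{dio2}. Note also that every coefficient of $tR$ is $\lesssim1/X$.

We claim that $s=0$. If $R^2$ has an irrational coefficient $\xi$ in some degree exceeding $V$, then \eqref{coeffs} gives $\|j_0s\xi\|\lesssim1/X$, and the claim follows from \eqref{dio2}. Suppose it has none. Then $\rho_V^2\in\Q$. Comparing in turn the coefficients of $n^{2V-1},\dots,n^{V+1}$ in $(R/\rho_V)^2$, and recalling that $R(0)=0$, we see that every $r_i=\rho_i/\rho_V$ is rational. Hence $\rho_V\notin\Q$ and $R^2\in\Q[n]$. By hypothesis, there are then $i,j$ with $Q_jr_i\ne Q_ir_j$. Eliminating $\theta$ between these two coefficients of \eqref{relation} gives
\[s\rho_V(Q_jr_i-Q_ir_j)=Q_i(a_j+t_j)-Q_j(a_i+t_i).\]
After clearing the fixed denominators, \eqref{dio2} again shows that $s=0$.

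Now $a+t=k\theta Q$, so $t_i=0$ for $i>U$, these being integers of modulus less than $1$. Therefore $\gamma_d=2j_0t_U\rho_V$. This has modulus less than $1/2$, so \eqref{coeffs} gives $t_U\lesssim X^{-d}$. Since $\theta=(a_U+t_U)/(kQ_U)$, the lemma follows.
\end{proof}

\subsection{Positivity at major arcs, II}

We show that $\Re S(\theta)\ge-\delta X$ for all $\theta$. We may assume that $\theta=p/q+\tau$ is as in Lemma \ref{minor2}. Let $\eta=\delta^{C_3}$, with $C_3$ large in terms of $d$.

On any progression in $[X]$ with at least $\eta X$ elements, the sequence $R(n)/q$ has discrepancy less than $\eta$. Otherwise \ref{etk} and \ref{weyl} would contradict \eqref{dio2} for $\xi=\rho_W$. Now $\lfloor R(n)\rfloor\equiv m\pmod q$ exactly when $R(n)/q$ lies in $[m/q,(m+1)/q)$ modulo $1$, and $Q(n)\bmod q$ depends only on $n\bmod gq$. It follows that
\[\sum_{1\le n\le u}e(pf(n)/q)=\sigma u+O(q^2\eta X)\qquad(0\le u\le X),\]
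where
\[\sigma=\E_{j\bmod gq}\,\E_{m\bmod q}\,e\big(pQ(j)(m+\ell)/q\big)=\E_{j\bmod gq}1_{q\mid pQ(j)}\ge0.\]
Since $f(n)=Q_U\rho_Vn^d+O(X^{d-1})$ for $n\in[X]$, partial summation gives
\[S(\theta)-\sigma\int_0^Xe(\tau Q_U\rho_Vu^d)\,\mathrm{d}u\ll q^2\eta X(1+|\tau|X^d).\]
For large $C_3$, this error is at most $\delta X$. Lemma \ref{fresnel} then gives $\Re S(\theta)\ge-\delta X$, and \eqref{vdc} yields Theorem \ref{poly} with $c=\kappa/(d\mu)$. \qed

\end{document}
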